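\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\length}{length}
\newcommand{\sHom}{\mathcal Hom}
\renewcommand{\O}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\MA}{\mathfrak M_A}
\newcommand{\J}{\mathfrak J}
\newcommand{\Jac}{\mathfrak{Jac}}
\newcommand{\MgA}{\overline{\mathcal M}_{g,A}}
\newcommand{\JgA}{\overline{\mathcal J}_{g,A}}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
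\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title[Compactified universal Jacobians via acyclic divisors]{Compactified universal Jacobians\\ via acyclic divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Melo's theorems on compactified Jacobians over the stack of reduced marked curves, including smoothness, irreducibility and projectivity over the stack of stable marked curves. We do not assume the results of Esteves or Simpson from which these theorems are usually deduced. The main point is that a torsion-free rank-1 sheaf $I$ is semistable exactly when the polarisation is an average of multidegrees of divisors $D$ such that $I(-D)$ has no cohomology. These divisors are found by extending a basis of a vector space. They give the openness of semistability, the existence of limits and an ample line bundle.
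\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a finite set $A$ with $n$ elements, and let $\MA$ be an open substack of the stack of connected reduced curves with distinct smooth points marked by $A$. Write $\Jac$ for the stack of such curves equipped with a simple torsion-free rank-1 sheaf, and $\J$ for its $\mathbb G_m$-rigidification. In \cite{melo}, Melo compactifies the universal Jacobian by open substacks of $\J$. The purpose of this paper is to give a simpler proof of her main results, which are the following three.

\begin{theoremalpha}\label{T:A}
The stack $\J$ is algebraic. The morphism $\J\to\MA$ is representable, so $\J$ is Deligne--Mumford whenever $\MA$ is, and this morphism satisfies the existence part of the valuative criterion for properness.
\end{theoremalpha}

Let $\E$ be a vector bundle of integral relative slope on the universal curve and, if there is one, let $\sigma$ be a section through the smooth locus. The sheaves that are semistable, stable or $\sigma$-quasistable with respect to $\E$ (Definition \ref{D:stab}) form substacks $\J^{\E,ss}$, $\J^{\E,s}$ and $\J^{\E,\sigma}$ of $\J$.

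\begin{theoremalpha}\label{T:B}
These three substacks are open in $\J$ and of finite type over $\MA$. Furthermore,
\begin{enumerate}[(i)]
\item $\J^{\E,ss}\to\MA$ is universally closed;
\item $\J^{\E,s}\to\MA$ is separated;
\item $\J^{\E,\sigma}\to\MA$ is proper.
\end{enumerate}
\end{theoremalpha}

Now let $\MA=\MgA$ be the stack of stable curves, with $2g-2+n>0$, over an algebraically closed field of any characteristic. In this case we write $\JgA$ for $\J$, and $\JgA^d$ for its part of degree $d$.

\begin{theoremalpha}\label{T:C}
The Deligne--Mumford stacks $\JgA^d$, $\JgA^{\E,ss}$, $\JgA^{\E,s}$ and $\JgA^{\E,\sigma}$ are smooth and irreducible of dimension $4g-3+n$. The last one is proper and has a projective coarse moduli space.
\end{theoremalpha}

In \cite{melo}, Theorems \ref{T:A} and \ref{T:B} are deduced from the work of Altman--Kleiman \cite{AK} and Esteves \cite{est01}, and projectivity from Koll\'ar's semipositivity method \cite{kollar}. Most of the difficulty lies in \cite{est01}. There, openness comes from cohomological criteria involving vector bundles of higher rank, and limits come from Langton's algorithm \cite{langton}, which has to be shown to terminate. Esteves also obtains projective embeddings from the separation properties of theta functions \cite{est99,est01,est09}. Kass and Pagani \cite{KP} construct the compactifications over $\MgA$ from Simpson's GIT theorem \cite{simpson}. Fava, Pagani and Viviani \cite{FPV} treat more general stability conditions; they extend Esteves' algorithm, and their projectivity theorem builds on his theta functions (see also \cite{viviani}).

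Our proof rests on one construction from linear algebra. Call a divisor $D$ \emph{acyclic} for $I$ if $I(-D)$ has no cohomology. If $I$ is positive enough, any set of smooth points whose evaluation maps form a basis of $H^0(I)^*$ is such a divisor. We choose this basis one component at a time (Lemma \ref{L:basis}). A summation by parts then shows that, for $I$ semistable, the polarisation is an average of the resulting multidegrees (Proposition \ref{P:average}). Openness follows by semicontinuity. Over a discrete valuation ring, any extension $\I$ of $I$ that minimises the total length of the groups $H^1(\I(-D))$ is semistable, and moving the polarisation slightly makes the limit simple. Finally, the same basis and the same summation show that the determinant line bundle has positive degree on every curve. Thus we need no existence or separation theorem for theta functions of higher rank, no analysis of infinite sequences of modifications, no Jordan--H\"older filtrations, no GIT and no semipositivity.

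Several ideas are borrowed. The plan of drawing openness, completeness and ampleness from one cohomological criterion is due to Faltings \cite{faltings}, for vector bundles on a smooth curve; for the use of a length to control Langton's modifications in that setting, see \cite{hein}. Proposition \ref{P:average} is a version of \cite[Theorem 11]{est01} in which the vector bundle is a sum of line bundles. For nodal curves in degree $g-1$, the link between semistability and acyclic line bundles goes back to Beauville and Alexeev \cite{beauville,alexeev}. The combinatorics is that of Edmonds' greedy algorithm \cite{edmonds} and of Shapley's average over all orderings \cite{shapley}, and related polytopes appear in the work of Amini--Esteves on degenerations of linear series \cite{AE}. The perturbation in Lemma \ref{L:perturb} is from \cite{est09}. For representability, boundedness, separatedness, smoothness and irreducibility we include the standard arguments (compare \cite{AK,est01,FGS}). Our contribution is the elementary route through Propositions \ref{P:average}, \ref{P:limit} and \ref{P:ample}.

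\subsection*{Outline of the paper}
Section \ref{S:def} deals with a single curve and proves the averaging criterion. Section \ref{S:reduced} proves Theorems \ref{T:A} and \ref{T:B}, and Section \ref{S:stable} proves Theorem \ref{T:C}. We use freely Quot schemes, cohomology and base change, duality, and the valuative criteria for algebraic spaces. Other results are stated where they are needed.

\section{Definitions and preliminary results}\label{S:def}

\subsection{Sheaves and stability conditions}

A \emph{curve} over a field $k$ is a projective, geometrically reduced and geometrically connected $k$-scheme $X$ of pure dimension $1$. Its genus is $g=h^1(\O_X)$. A \emph{subcurve} $Y$ is a reduced union of irreducible components, $Y^c$ is the union of the other components, and $Y$ is \emph{non-trivial} if $Y\ne\emptyset,X$.

A coherent sheaf is \emph{torsion-free} if it has no non-zero subsheaf with finite support, \emph{rank-1} if it is invertible on a dense open set, and \emph{simple} if its only endomorphisms are the scalars. In this section $I$ is always torsion-free and rank-1; in particular it is invertible on the smooth locus. Let $I_Y$ be the quotient of $I$ by the sections that vanish at the generic points of $Y$. The image of a homomorphism from $I$ to a torsion-free sheaf is one of the $I_Y$. The map $I\to I_Y\oplus I_{Y^c}$ is injective with cokernel of finite length, so
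\begin{equation}\label{E:simple}
\chi(I)<\chi(I_Y)+\chi(I_{Y^c})\qquad\text{if $I$ is simple and $Y$ is non-trivial.}
\end{equation}

\begin{defi}\label{D:stab}
A \emph{polarisation} is a $\Q$-line bundle $N$, written additively. Over an algebraically closed field, $I$ is \emph{$N$-semistable} if $\chi(I)=\deg N$ and
\begin{equation}\label{E:stab}
\chi(I_Y)\ge\deg_YN
\end{equation}
for all non-trivial $Y$. It is \emph{stable} if in addition all these inequalities are strict, and \emph{$p$-quasistable}, for a smooth point $p$, if those with $p\in Y$ are strict. Over other fields and in families, these conditions are imposed on geometric fibres. A vector bundle $\E$ of rank $r$ stands for the polarisation $N=\frac1r\det\E$.
\end{defi}

In \cite{melo}, inequality \eqref{E:stab} is written as $\deg I_Y\ge\frac1r\deg_Y\E+\frac12(w_Y-k_Y)$, where $\deg I_Y=\chi(I_Y)-\chi(\O_Y)$ and $w_Y-k_Y=-2\chi(\O_Y)$. In the next three lemmas, $k$ is algebraically closed.

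\begin{lem}\label{L:perturb}
Let $r$ be a positive integer such that $rN$ is a line bundle, let $H$ be an ample line bundle of degree $\delta$, and put $N_p=N+\frac1{r\delta}(\delta\,\O(p)-H)$. Then $N_p$-semistability, $N_p$-stability and $p$-quasistability with respect to $N$ are equivalent.
\end{lem}

\begin{proof}
We have $\deg N_p=\deg N$. For $Y$ non-trivial, $\deg_Y(N_p-N)$ lies in $(0,\frac1r)$ if $p\in Y$ and in $(-\frac1r,0)$ otherwise, whereas $\chi(I_Y)-\deg_YN\in\frac1r\Z$.
\end{proof}

\begin{lem}\label{L:schur}
A non-zero homomorphism $I\to I'$ of $N$-stable sheaves is an isomorphism. In particular, stable sheaves are simple.
\end{lem}

\begin{proof}
The image is some $I_Y$, and it has finite colength in the kernel of $I'\to I'_{Y^c}$. If $Y\ne X$ we get the contradiction
\[
\deg_YN<\chi(I_Y)\le\chi(I')-\chi(I'_{Y^c})<\deg_YN.
\]
So the map is injective, and it is onto because $\chi(I)=\chi(I')$.
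\end{proof}

\begin{lem}\label{L:bound}
If $\chi(I_Y)\ge g+2$ for all $Y\neq\emptyset$, then $H^1(I)=0$ and $I$ is globally generated.
\end{lem}

\begin{proof}
Let $I'\subseteq I$ have colength at most $1$. For $Y\ne\emptyset$ we have $h^0(I'_Y)\ge g+1>h^0(\omega_X)$. Hence there is no non-zero map $I'\to\omega_X$, that is, $H^1(I')=0$. It follows that no subsheaf of colength $1$ contains all the global sections of $I$.
\end{proof}

\subsection{Acyclic divisors}\label{S:acyclic}

Let $k$ be arbitrary again. Suppose given disjoint infinite sets $P_1,\dots,P_\gamma$ of smooth $k$-points of $X$, such that each $P_i$ lies on one irreducible component and each component contains at least one $P_i$. The components are then geometrically integral. If $k$ is separably closed, the \emph{standard choice} is to take one $P_i$ for each component, consisting of all the smooth $k$-points of $X$ on it. We allow several $P_i$ on one component because a component may break up under specialisation.

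Divisors will be supported on $\bigcup P_i$. The \emph{type} of a divisor is the vector $d\in\Z^\gamma$ of the degrees of its parts on the $P_i$. For $e\in\R^\gamma$, put $e(Y)=\sum_{P_i\subset Y}e_i$, and define $e$-(semi)stability by using $e(Y)$ in place of $\deg_YN$.

\begin{defi}
A divisor $D$ is \emph{acyclic} for $I$ if $H^0(I(-D))=H^1(I(-D))=0$. The sheaf $I$ is \emph{positive} if $H^1(\ker(I\to I_Y))=0$ for every subcurve $Y$, including $Y=\emptyset$.
\end{defi}

Every $I$ becomes positive after twisting by a large multiple of the ample divisor $p_1+\dots+p_\gamma$, where $p_i\in P_i$.

\begin{lem}\label{L:basis}
Let $I$ be positive, and let $Y_j$ be the smallest subcurve containing $P_1\cup\dots\cup P_j$. There is a reduced effective divisor $D$, acyclic for $I$, whose type $d$ satisfies
\[
d_1+\dots+d_j=\chi(I_{Y_j})\qquad(1\le j\le\gamma).
\]
\end{lem}

\begin{proof}
Evaluation at a smooth $k$-point is a linear form on $H^0(I)$, defined up to a scalar. A section vanishes at all points of $P_1\cup\dots\cup P_j$ if and only if its image in $I_{Y_j}$ is zero. By positivity, $H^0(I)\to H^0(I_{Y_j})$ is onto and $H^1(I_{Y_j})=0$. So the forms given by these points span a subspace of $H^0(I)^*$ of dimension $\chi(I_{Y_j})$, which is the whole space for $j=\gamma$.

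Choose a basis of the first subspace using points of $P_1$, extend it to a basis of the second using points of $P_2$, and so on. Let $D$ be the sum of the chosen points. Then $H^0(I)\to H^0(I|_D)$ is bijective and $H^1(I)=0$, so $D$ is acyclic.
\end{proof}

We will use summation by parts twice, in the following form. If $a,d,e\in\R^\gamma$ and $\sum d_i=\sum e_i$, then
\begin{equation}\label{E:abel}
a\cdot e-a\cdot d=\sum_{j<\gamma}(a_{j+1}-a_j)\sum_{i\le j}(d_i-e_i).
\end{equation}

\begin{prop}\label{P:average}
\leavevmode
\begin{enumerate}[(i)]
\item Let $e\in\Q^\gamma$. Then $I$ is $e$-semistable if and only if $e$ is the average of the types of finitely many divisors $D_1,\dots,D_m$ that are acyclic for $I$, repetitions being allowed.
\item If $I$ is simple, then it is $e$-stable for some $e\in\Q^\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
If $D$ is acyclic of type $d$, then $H^1(I_Y(-D))=0$, since it is a quotient of $H^1(I(-D))$. Hence
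\begin{equation}\label{E:easy}
\chi(I_Y)\ge d(Y),\qquad\text{with equality for }Y=X.
\end{equation}
Averaging gives the ``if'' part of (i).

Twisting $I$ by a divisor translates $e$ and the types of the acyclic divisors by the same vector. So we may assume that $I$ is positive and, in (i), that all $e_i\ge0$. Apply Lemma \ref{L:basis} to each of the $\gamma!$ orderings $\tau$ of the sets $P_i$, and call the resulting types $d^\tau$.

Let $I$ be $e$-semistable and let $a\in\R^\gamma$. Renumber so that $a_1\le\dots\le a_\gamma$, and let $d$ be the type attached to this ordering. Then
\[
d_1+\dots+d_j=\chi(I_{Y_j})\ge e(Y_j)\ge e_1+\dots+e_j,
\]
with equality throughout for $j=\gamma$. By \eqref{E:abel}, $a\cdot e\ge a\cdot d$. Thus no linear form is smaller at $e$ than at all the $d^\tau$, which means that $e$ lies in their convex hull. As $e$ is rational, the coefficients can be taken rational. This proves (i).

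For (ii), let $e$ be the average of all the $d^\tau$. Given a non-trivial $Y$, take an ordering $\tau$ that begins with the sets $P_i\subset Y^c$. Then $d^\tau(Y)=\chi(I)-\chi(I_{Y^c})<\chi(I_Y)$ by \eqref{E:simple}. Together with \eqref{E:easy} for the other orderings, this gives $e(Y)<\chi(I_Y)$.
\end{proof}

\section{Simple sheaves over the stack of reduced curves}\label{S:reduced}

We work over a locally Noetherian base scheme. The stack $\MA$ is algebraic and locally of finite type, and families of curves are projective \'etale locally on the base \cite[Moduli of Curves]{stacks}. Theorems \ref{T:A} and \ref{T:B} are local on $\MA$ for the smooth topology. So we fix a family $f\colon X\to T$ over a connected affine Noetherian scheme, with a relatively ample line bundle $H$ of degree $\delta$ and a section $p$ through the smooth locus. We write $\Jac_f$ and $\J_f$ for the base changes of $\Jac$ and $\J$ to $T$.

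\subsection{Representability}

\begin{prop}\label{P:rep}
$\J_f$ is a quasi-separated algebraic space, locally of finite type over $T$, and there is a universal sheaf on $X\times_T\J_f$.
\end{prop}

\begin{proof}
Let $U$ be of finite type over $T$ and let $\I$ be a $U$-flat coherent sheaf on $X_U$. The fibre $\I_u$ is rank-1 exactly when the closed set where $\I$ is not invertible has finite fibre over $u$. This is an open condition on $u$, and so is being torsion-free in addition \cite[IV, 12.2.1]{EGA}. Assume both hold on $U$. By \cite[III, 7.7.8--9]{EGA} there is a coherent sheaf $\mathcal H$ on $U$ such that $f_*\sHom(\I,\I)=\sHom(\mathcal H,\O_U)$, and likewise after any base change. The identity of $\I$ gives a surjection $\mathcal H\to\O_U$, which splits locally. Its kernel is therefore supported exactly where $\I_u$ is not simple. So simplicity is open, and a family of simple sheaves has only scalar endomorphisms.

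Now $\Jac_f$ is covered by the open substacks where the fibres of $\I\otimes H^m$ are globally generated with $h^1=0$ and $h^0=h$. Choosing a basis of $f_*(\I\otimes H^m)$ presents such a substack as $[Q_{m,h}/\mathrm{GL}_h]$, with $Q_{m,h}$ open in a projective Quot scheme. Hence $\Jac_f$ is algebraic, quasi-separated and locally of finite type. The rule $\I\mapsto\I\otimes f^*(p^*\I)^{-1}$ identifies $\J_f$ with the stack of sheaves $\I$ equipped with a trivialisation of the line bundle $p^*\I$. This is a $\mathbb G_m$-torsor over $\Jac_f$ whose objects have no non-trivial automorphisms, so it is an algebraic space.
\end{proof}

\subsection{Existence of limits}

In this subsection $T=\Spec R$, where $R$ is a strictly henselian discrete valuation ring with uniformiser $t$ and fraction field $K$. Let $C_1,\dots,C_\gamma$ be the components of the special fibre $X_0$, on which we make the standard choice of \S\ref{S:acyclic}. On $X_K$, let $P_i$ be the set of $K$-points that specialise to a smooth point of $X_0$ lying on $C_i$.

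These sets satisfy the conditions of \S\ref{S:acyclic}. They are disjoint, and infinite by Hensel's lemma. The scheme $X$ is regular at the smooth points of $X_0$, so exactly one irreducible component of $X$ contains $C_i$, and it contains $P_i$. Conversely, every component of $X$ contains some $C_i$. The closure of a subcurve $Y\subseteq X_K$ is flat over $R$, and its special fibre has cycle $\sum_{P_i\subset Y}C_i$. So if $N$ is a polarisation on $X$ and $e_i=\deg_{C_i}N$, then
\begin{equation}\label{E:both}
e(Y)=\deg_YN\qquad\text{for the subcurves $Y$ of both fibres.}
\end{equation}

A \emph{model} of a torsion-free rank-1 sheaf $I$ on $X_K$ is an $R$-flat coherent extension $\I$ to $X$ whose special fibre $\I_0$ is torsion-free. Then $\I_0$ is also rank-1, because the local ring of $X$ at the generic point of $C_i$ is a discrete valuation ring with uniformiser $t$.

Models exist. Let $\omega$ be the relative dualising sheaf, which is $R$-flat with torsion-free fibres, and let $\mathcal G$ be any coherent extension of $\sHom(I,\omega_K)$. Then $\sHom(\mathcal G,\omega)$ is flat, it extends $I$ by biduality, and its special fibre embeds in the torsion-free sheaf $\sHom(\mathcal G,\omega_0)$.

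\begin{prop}\label{P:limit}
Let $e\in\Q^\gamma$ and let $I$ be an $e$-semistable sheaf on $X_K$. Then $I$ has a model $\I$ with $\I_0$ $e$-semistable. If $I$ is simple, $\I_0$ can be taken simple as well.
\end{prop}

\begin{proof}
Take $D_1,\dots,D_m$ as in Proposition \ref{P:average}(i). Each $D_j$ extends to a combination of sections through the smooth locus of $f$, and its multidegree on $X_0$ is its type. Put $W=\bigoplus_j\O_X(-D_j)$. For every model $\I$, the sheaf $\I\otimes W$ is flat and has no cohomology on $X_K$. Hence $H^0(\I\otimes W)=0$, and
\[
\ell(\I):=\length_RH^1(\I\otimes W)
\]
is a non-negative integer. Choose a model $\I$ for which it is minimal.

Let $Y\subseteq X_0$ be a subcurve, and put $F=(\I_0)_Y$ and $\I'=\ker(\I\to F)$. The special fibre of $\I'$ is an extension of $\I'/t\I\subseteq\I_0$ by $t\I/t\I'\cong F$, so $\I'$ is again a model. The exact sequence
\[
0\to H^0(F\otimes W)\to H^1(\I'\otimes W)\to H^1(\I\otimes W)\to H^1(F\otimes W)\to0
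\]
gives
\[
0\le\ell(\I')-\ell(\I)=\chi(F\otimes W)=m\bigl(\chi(F)-e(Y)\bigr).
\]
Since also $\chi(\I_0)=\chi(I)$, the sheaf $\I_0$ is $e$-semistable.

Now let $I$ be simple. The vectors $e'$ for which $I$ is $e'$-stable form an open subset of the hyperplane $\sum e_i'=\chi(I)$ in $\R^\gamma$. This subset is non-empty by Proposition \ref{P:average}(ii), and it contains the open segment from any of its points to $e$. So it contains a rational $e'$ such that
\[
e'(Y)\notin\Z\quad\text{and}\quad e'(Y)>\lceil e(Y)\rceil-1\qquad\text{for all non-trivial }Y\subset X_0.
\]
Apply the first part to $e'$. The resulting $\I_0$ is $e'$-stable by the first condition, hence simple, and it is $e$-semistable by the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:A}]
By Proposition \ref{P:rep}, $\J\to\MA$ is representable. A smooth (resp.\ \'etale) atlas of $\MA$ therefore pulls back to one of $\J$. For the valuative criterion, pass to the strict henselisation of the given discrete valuation ring. A $K$-point of $\J$ is then a simple sheaf on $X_K$. It is $e$-stable for some $e$ by Proposition \ref{P:average}(ii), so it has a model with simple special fibre by Proposition \ref{P:limit}.
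\end{proof}

\begin{rem}
As usual for stacks, the valuative criterion allows an extension of the valuation ring, and this cannot be avoided. The conic $x^2+y^2=t^2z^2$ over $\R[[t]]$ has a line bundle of degree $1$ on its generic fibre. Its special fibre is a pair of conjugate lines, on which every conjugation-invariant simple torsion-free rank-1 sheaf is invertible of even degree.
\end{rem}

\subsection{Substacks of (semi)stable sheaves}

We return to a general $T$. The proof below applies to any polarisation $N$; fix $r>0$ such that $rN$ is a line bundle.

\begin{proof}[Proof of Theorem \ref{T:B}]
\emph{Openness.} Let $\I$ be a family over $U$ with $\I_u$ semistable. Apply Proposition \ref{P:average}(i), with the standard choice, over a separable closure of $k(u)$. After replacing $U$ by an \'etale neighbourhood of $u$, the divisors $D_1,\dots,D_m$ extend to combinations of sections through the smooth locus. They stay acyclic near $u$ by semicontinuity.

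The line bundle $M=r(\sum_j\O(D_j)-mN)$ has degree $0$ on every component of $X_u$. So $H\otimes M^{\pm\delta}$ are ample on $X_u$, and hence on nearby fibres. For a component $C$ of a nearby geometric fibre this says that $\delta\,|\deg_CM|<\deg_CH\le\delta$, so $\deg_CM=0$. Thus the multidegree of $N$ is still the average of those of the $D_j$, and $\I$ is semistable near $u$ by Proposition \ref{P:average}(i).

By Lemma \ref{L:perturb}, quasistability is open too. \'Etale locally there are finitely many sections through the smooth locus whose sum is relatively ample. A sheaf is stable if and only if it is quasistable for each of them, so stability is open.

\emph{Finite type.} Choose $m_0$ such that $N+m_0H$ is relatively ample, and put $m=m_0+g+2$. Lemma \ref{L:bound} applies to $I\otimes H^m$ for every semistable $I$. So all semistable sheaves lie in a single chart $[Q_{m,h}/\mathrm{GL}_h]$, which is of finite type.

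It remains to check the valuative criteria for discrete valuation rings. Statement (i) follows from Proposition \ref{P:limit} and \eqref{E:both}. For (ii), let $\I,\I'$ be stable families over such a ring with isomorphic generic fibres. After multiplication by a suitable power of the uniformiser, the isomorphism extends to a map $\I\to\I'$ that is non-zero on the special fibre. It is an isomorphism there by Lemma \ref{L:schur}, hence everywhere by Nakayama's lemma and flatness. Finally $\J_f^{N,\sigma}=\J_f^{N_\sigma,ss}=\J_f^{N_\sigma,s}$ by Lemma \ref{L:perturb}, so (iii) follows from (i) and (ii).
\end{proof}

\section{Compactified Jacobians over \texorpdfstring{$\MgA$}{the stack of stable curves}}\label{S:stable}

From now on the ground field $k$ is algebraically closed. We use the following classical results.

\begin{fact}\label{F:classical}
\leavevmode
\begin{enumerate}[(i)]
\item $\MgA$ is a smooth, proper, irreducible Deligne--Mumford stack of dimension $3g-3+n$ with projective coarse space, and the nodes of a stable curve can be deformed independently \cite{DM,knudsen,kollar}.
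\item At a node, a torsion-free rank-1 module is free or isomorphic to the maximal ideal \cite[Part 8]{seshadri}.
\item A proper Deligne--Mumford stack has a proper coarse moduli space \cite{KM}.
\item (Nakai--Moishezon) A line bundle $\lambda$ on a proper algebraic space is ample if and only if $(\lambda^{\dim Z}\cdot Z)>0$ for every integral closed subspace $Z$ \cite[Theorem 3.11]{kollar}.
\end{enumerate}
\end{fact}

\subsection{Smoothness and irreducibility}

\begin{prop}\label{P:smooth}
The stack $\JgA^d$ is smooth and irreducible of dimension $4g-3+n$.
\end{prop}

\begin{proof}
For smoothness we use square presentation matrices, as in \cite{FGS}. Let $\Lambda'\to\Lambda$ be a surjection of local Artin $k$-algebras with residue field $k$. We must lift to $\Lambda'$ a deformation $(X_\Lambda,I_\Lambda)$ of a pair $(X,I)$; the marked points then lift because they are smooth points.

Cover $X$ by finitely many small affine open sets, with each node in only one of them. We may assume that each such set $U$ is a hypersurface $\{q=0\}$ in a smooth affine surface $\Sigma$ and, by the Auslander--Buchsbaum formula, that $I|_U$ is the cokernel of an injective square matrix $\varphi$ over $\O_\Sigma$. Since $I$ is rank-1, $\det\varphi$ and $q$ have the same divisor on $\Sigma$.

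The embedding extends to $U_\Lambda\subset\Sigma_\Lambda$ because $\Sigma$ is smooth. By flatness, $q$ and $\varphi$ extend to an equation $q_\Lambda$ of $U_\Lambda$ and a presentation matrix $\varphi_\Lambda$ of $I_\Lambda$. The element $\det\varphi_\Lambda$ annihilates $I_\Lambda$, which is invertible at all associated points of $U_\Lambda$. So $\det\varphi_\Lambda$ is a multiple of $q_\Lambda$, and the factor is a unit because it is one on $\Sigma$. Now take any lift $\varphi'$ of $\varphi_\Lambda$ to $\Lambda'$. The hypersurface $\{\det\varphi'=0\}$ and the cokernel of $\varphi'$ are flat over $\Lambda'$, and they lift $(U_\Lambda,I_\Lambda)$.

Each open set of the cover meets the union of the preceding ones in a smooth affine curve. On such a curve any two lifts of the pair are isomorphic, so the local lifts can be glued one after another. This proves smoothness.

Next, let $Z$ be the set of nodes at which $I$ is not free. By Fact \ref{F:classical}(ii), $I$ is locally isomorphic to the ideal sheaf of $Z$. Comparing the local isomorphisms on the smooth overlaps of a cover as above, we see that $I$ is this ideal twisted by a line bundle. Take a smoothing of $X$ over $k[[t]]$ with formal equation $xy=t^2$ at each node. The ideal of the sections $x=y=t$ through the points of $Z$ is flat over $k[[t]]$ and restricts to the ideal of $Z$. The line bundle extends too, being given by a divisor on the smooth locus. So the part of $\JgA^d$ lying over smooth curves is dense. That part is the relative Picard scheme of degree $d$ over $\mathcal M_{g,A}$, which is irreducible of dimension $(3g-3+n)+g$.
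\end{proof}

\subsection{Projectivity of the coarse moduli spaces}

Let $N$ be a polarisation on a family of curves $f$, and let $L=rN$ be a line bundle, with $r>0$. To a family $\I$ of $N$-semistable sheaves we attach the line bundle
\[
\lambda=\det Rf_*(\I\otimes L^{-1})^{-1}\otimes(\det Rf_*\I)^{1-r}
\]
on its base. Scalars act on $\lambda$ with weight $\deg L-r\chi(I)=0$, so $\lambda$ is defined on $\J^{N,ss}$.

\begin{prop}\label{P:ample}
Let $X$ be a curve over $k$ on which every $N$-semistable sheaf is stable. Then $\lambda$ is ample on the proper algebraic space $J$ of $N$-stable sheaves on $X$.
\end{prop}

\begin{proof}
Make the standard choice of the $P_i$, and let $e$ be the multidegree of $N$. Let $\I$ be a universal sheaf on $f\colon X\times J\to J$ and put $\Delta=\det Rf_*\I$. For a smooth point $p$ write $\langle p\rangle=\I|_{p\times J}$, and extend this notation multiplicatively to divisors. Up to algebraic equivalence, $\langle D\rangle$ depends only on the type of $D$. Adding or removing one point at a time, and writing $L=\O(G)$ with $G$ supported on the smooth locus, we get
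\begin{equation}\label{E:det}
\det Rf_*(\I(-D))^{-1}\cong\langle D\rangle\otimes\Delta^{-1},\qquad
\lambda\cong\langle G\rangle\otimes\Delta^{-r}.
\end{equation}

\emph{Step 1: if $B$ is a smooth connected projective curve and $B\to J$ is not constant, then $\deg_B\lambda>0$.}
Pull everything back to $B$. Let $a_i$ be the degree of $\langle p\rangle$ for $p\in P_i$, and renumber so that $a_1\le\dots\le a_\gamma$. By \eqref{E:det}, $\frac1r\deg\lambda=a\cdot e-\deg\Delta$, and this number does not change when $\I$ and $N$ are twisted by the same divisor on $X$. So we may assume that all fibres $\I_b$ are globally generated with $H^1=0$, and that one fibre $I=\I_{b_0}$ is positive. Then $V=f_*\I$ is a vector bundle with determinant $\Delta$.

Let $D$, of type $d$, be the divisor given by Lemma \ref{L:basis} for $I$. By \eqref{E:abel},
\begin{equation}\label{E:degree}
\tfrac1r\deg\lambda=(a\cdot d-\deg V)+\sum_{j<\gamma}(a_{j+1}-a_j)\bigl(\chi(I_{Y_j})-e(Y_j)\bigr).
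\end{equation}
The evaluation map $V\to\bigoplus_{p\in D}\langle p\rangle$ is bijective at $b_0$, and the first term of \eqref{E:degree} is the length of its cokernel. The factors $\chi(I_{Y_j})-e(Y_j)$ are positive by stability. So $\deg\lambda\ge0$. Suppose that $\deg\lambda=0$. Then all the $a_i$ are equal to one integer $\alpha$, and $V\cong\bigoplus_{p\in D}\langle p\rangle$ is a sum of line bundles of degree $\alpha$.

Fix $b\in B$. For one line bundle $M$ in each isomorphism class of degree $\alpha$, choose an isomorphism $M|_{b_0}\to M|_b$, and transport it to the rest of the class. This is unambiguous, as $M$ has only scalar automorphisms. A homomorphism between line bundles of degree $\alpha$ is zero or invertible, so it commutes with these isomorphisms. Summing over the summands of $V$, we obtain an isomorphism $H^0(I)\to H^0(\I_b)$ that is compatible with the evaluation $V\to\langle p\rangle$ at \emph{every} smooth point $p$. It identifies the kernels of the surjections
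\[
H^0(I)\otimes\O_X\to I\qquad\text{and}\qquad H^0(\I_b)\otimes\O_X\to\I_b
\]
on the smooth locus, and hence everywhere, since the quotients are torsion-free. So $\I_b\cong I$ for all $b$, a contradiction.

\emph{Step 2: $(\lambda^s\cdot Z)>0$ for every integral closed $Z\subseteq J$ of dimension $s$.}
We use induction on $s$, the case $s=0$ being clear. Choose a closed point $z\in Z$, and take $D_1,\dots,D_m$ for $\I_z$ as in Proposition \ref{P:average}(i). Locally on $J$, the complex $Rf_*(\I(-D_j))$ is a map between two vector bundles of the same rank. The determinant of this map is a global section of $\det Rf_*(\I(-D_j))^{-1}$, and it does not vanish at $z$. The product $\theta$ of these $m$ sections is a section of a line bundle $\Theta$, and $\Theta^r$ is algebraically equivalent to $\lambda^m$ by \eqref{E:det}.

If $s>0$, there is a non-constant map $B\to Z$ from a smooth projective curve, and $\theta$ vanishes somewhere on $B$ by Step 1. So $\theta$ cuts out a non-empty effective Cartier divisor $Z'$ on $Z$, and $m(\lambda^s\cdot Z)=r(\lambda^{s-1}\cdot Z')>0$ by induction. We conclude by Fact \ref{F:classical}(iv).
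\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
Let $d-g+1$ be the slope of $\E$. By Theorem \ref{T:B}, the three substacks defined by $\E$ are open in $\JgA^d$, and they contain all line bundles of degree $d$ on smooth curves. So the first assertion follows from Proposition \ref{P:smooth}.

The stack $\JgA^{\E,\sigma}$ is proper by Theorem \ref{T:B}(iii), and therefore has a proper coarse space $\overline J$. Apply Lemma \ref{L:perturb} on the universal curve, taking for $H$ the relative dualising sheaf twisted by the marked points. It gives a polarisation $N_\sigma$ whose stable and semistable loci both equal $\JgA^{\E,\sigma}$. Let $\lambda$ be the associated line bundle. Since the stabilisers are finite of bounded order, a positive power of $\lambda$ descends to a line bundle $\overline\lambda$ on $\overline J$.

Each closed fibre of $\overline J\to\overline M_{g,A}$ is the image, under a finite map, of a space $J$ as in Proposition \ref{P:ample}. By Fact \ref{F:classical}(iv), $\overline\lambda$ is ample on these fibres. For a proper morphism, ampleness on the fibres implies relative ampleness \cite[Tag 0D3A]{stacks}. As $\overline M_{g,A}$ is projective, so is $\overline J$.
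\end{proof}

\end{document}
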